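# Closed-form general solutions of Chiellini-damped Milne–Pinney equations: the complete list

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all Liénard equations with a rational restoring force and Chiellini damping whose general solution is algebraic over rational, exponential or elliptic functions of time. Apart from monomial cases there are six exponential and six elliptic families, and we solve each of them. The list settles the question for the damped Ermakov–Painlevé II equation and for generalized damped Milne–Pinney equations of every degree.

**Mathematics Classification (2020):** 34A05, 34M15, 34M55.

## 1. Introduction

The Milne–Pinney equation $\ddot y+\lambda y=\eta/y^3$ can be solved explicitly for all initial data. Damping usually destroys this property. One way to retain integrability, due to Chiellini [1], is to take
$$\ddot y+g(y)\dot y+h(y)=0,\qquad (h/g)'=pg,\qquad p\ne0. \tag{1.1}$$
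Then $(h/g)^2=c+2p\int h\,dy$, so the damping is fixed by $h$ and the constants $p,c$.

Mancas and Rosu [2] applied this idea to Ermakov–Pinney forces. Mukherjee, Ghose Choudhury and Guha [3] treated the Ermakov–Painlevé II and generalized Milne–Pinney forces
$$h=\lambda y+\epsilon y^3-\eta y^{-3}, \tag{1.2}$$
$$h=\lambda y-k_1y^{-3}-k_2y^{-2}-\sum_{i=0}^R\delta_iy^{2i+1}. \tag{1.3}$$
They found elementary solutions for (1.2) with $\epsilon=0,-1$, and a parametric Weierstrass solution for (1.3) with $R=0$. This work has since been used in cosmology [4]. The formulas are derived for $p=-2$ and satisfy $\dot y=h/g$. Since $c$ is a coefficient of the equation, they describe only one orbit.

Harko, Lobo and Mak [5] reduced all orbits of (1.1) to a quadrature. Kudryashov and Sinelshchikov [6] explained this as linearization by a Sundman transformation. For polynomial $g,h$, Demina [7] classified the Liouvillian first integrals outside certain resonant cases. These results do not determine when the quadrature can be inverted to give $y$ as a known function of $t$. We answer this question for every rational $h$ and every $p\neq0$.

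All quantities are complex. A nonconstant solution has *closed form* if it is algebraic over $\mathbb C(t)$, $\mathbb C(e^{\nu t})$ or $\mathbb C(\wp(t))$, where $\nu$ and the lattice may depend on the solution. An *orbit* is a nonconstant solution up to time shift and analytic continuation.

We call $p$ *resonant* if $p=mn/(m+n)^2$ with coprime integers $n>|m|>0$. In that case we put $N=n-m$ and, for rational $\beta$,
$$\theta(\beta)=\frac{1-\beta}{N},\qquad \alpha=-m\theta(\beta),\qquad \gamma=n\theta(\beta),$$
so that $\alpha+\beta+\gamma=1$. We call $\beta$ *admissible* if at least one of $\alpha,\beta,\gamma$ is a positive integer and at most one is an integer $\le0$.

**Proposition 1.1.** *Let $h\neq0$ be a rational function.*

*(a) Suppose that, after a shift of $y$, $h/g$ is a constant multiple of a function in the table, with the stated $p$. Then all but finitely many orbits of (1.1) have closed form. The solutions are algebraic in row A, exponential in rows B and elliptic in rows C.*

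| Row | $h/g$ | $p$ |
|---|---|---|
| A | $y^k$, with $2k\in\mathbb Z\setminus\{0\}$ and $1/k$ admissible | resonant |
| B0 | $y$ | resonant |
| B1 | $y^k+ay$, with $k\in\mathbb Z$, $\lvert k\rvert\ge2$ | $k/(k+1)^2$ |
| B2 | $(y^2+a)(y^2+\rho^2a)/y^2$, with $\rho\in\mathbb Q\cap(0,1)$ | $2/9$ |
| B3 | $y\sqrt{y^2+a}$ | $2/9$ |
| B4 | $(y^2+a)\sqrt{y^2+4a}$ | $3/16$ |
| B5 | $y^4+ay^{-2}$ | $4/25$ |
| C1 | $y^2+ay$ | $-2$ |
| C2 | $y^3+ay$ | $-3/4$ |
| C3 | $y^6+ay$ | $-6$ |
| C4 | $(y^2+a)\sqrt{y^2+4a}$ | $-3/4$ |
| C5 | $y^4+ay+by^{-2}$ | $-2$ |
| C6 | $y^6+ay^{-4}$ | $-4/9$ |

*Here $a\ne0$ in rows B, and $a,b$ are arbitrary in rows C.*

*(b) For every other equation, at most countably many orbits have closed form. If $p$ is resonant and $\int h\,dy$ is rational, then moreover only countably many orbits lie in iterated strongly normal extensions of $\mathbb C$. In particular, only countably many are Liouvillian.*

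*(c) For any $R$, the force (1.3) with $k_1\neq0$ never occurs in the table. With $k_1=0\ne k_2$ it occurs only for $h=-k_2/y^2$, $c=0$, $p=-2$. The force (1.2) with $\epsilon\ne0$ occurs exactly when $\eta=0$ and one of the following holds:*

- *$2\epsilon c=p\lambda^2$ and $p\in\{-2,\,2/9\}$;*
- *$c=0$ and $p=2/9$;*
- *$c=\lambda=0$ and $p=2l(2l-1)/(4l-1)^2$ for a positive integer $l$.*

Several rows were already known to be solvable. Row A is elementary, B0 is linear, and B1 is a modified Emden equation of the kind linearized in [8]. In rows C1–C3 and C5 a power of $y$ is single-valued, so these belong to the Painlevé–Gambier class [9]. The new results are the completeness of the list and, as far as we know, the solutions of B2–B5, C4 and C6.

Our division into three types is that of Noordman, van der Put and Top [10] for autonomous first-order equations. A conservative precedent for this kind of rigidity is the Chalykh–Veselov classification of rational isochronous potentials [11]. Section 2 develops the tools, and Section 3 proves the proposition.

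## 2. Chiellini method and periods of the orbits

Write $p=mn/(m+n)^2$, at first with complex $m,n$, and put
$$U=-\frac{m+n}{mn}\,\frac hg,\qquad Q=U^2 .$$
Equation (1.1) becomes
$$\ddot y-(m+n)U'\dot y+mn\,UU'=0. \tag{2.1}$$
A constant factor in $U$ only rescales $t$, and affine changes of $y$ preserve this form. We use both freely.

For $m\ne n$ define $\xi,\psi$ by $\xi+\psi=U$ and $m\xi+n\psi=\dot y$. Then
$$\dot\xi=mU'\xi,\qquad \dot\psi=nU'\psi. \tag{2.2}$$
With $d\tau=U'dt$ we recover the quadrature of [5, 6]:
$$\xi=Ae^{m\tau},\qquad \psi=Be^{n\tau},\qquad dt=\frac{dy}{dU}\,d\tau. \tag{2.3}$$
The solutions in [3] have $(m,n)=(-1,2)$ and $A=0$.

For a closed-form solution, $\dot y$ and $\ddot y$ are algebraic over $\mathbb C(y)$. Hence $g$ is algebraic, so $Q$ is rational, and $\xi,\psi$ are algebraically dependent. If $AB\ne0$, this forces $m/n\in\mathbb Q$. If $m=n$, then $U=(A+B\tau)e^{m\tau}$ and $\dot y-mU=Be^{m\tau}$, which forces $B=0$. Thus a nonresonant equation has only finitely many closed-form orbits.

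**From now on $p$ is resonant and $Q$ is rational.** We define $k$ by $\deg Q=2k$.

Let $\mathcal X$ be the compact Riemann surface of $\mathbb C(y,U)$. On an orbit with $\xi\psi\ne0$ we may write $\xi=Ks^m$ and $\psi=Ks^n$. The first integral is $\kappa=\xi^n/\psi^m=K^N$. The orbit lies on the compact curve
$$C_K:\quad U=KL(s),\quad L=s^m+s^n,\qquad dt=\frac{dy}{dU}\frac{ds}{s}=\frac{dy}{KsL'(s)}. \tag{2.4}$$

For all but finitely many $K$, this curve is irreducible. Indeed, the nonzero finite critical values of $KL$ are then regular values of $U$. The loops around them, and all their conjugates, lift to closed loops on $\mathcal X$. They act transitively on the fibre of $L$, because otherwise $L$ would factor through a nontrivial cover branched only over $0$ and $\infty$. That would make $L$ a proper power, whereas it has simple zeros.

For generic $K$, the first form of $dt$ in (2.4) is regular at the nonzero roots of $L'$. At $s=0$ and $s=\infty$ we have $\dot y\sim mU$ and $\dot y\sim nU$. So poles of $dt$ occur only over $y=\infty$ and, if $m>0$, over zeros of $Q$. If $k\le0$, there is a multiple pole over $y=\infty$. It follows that:

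- $dt$ has at most simple poles exactly when $k\ge1$ and, if $m>0$, all zeros of $Q$ have order $\le2$. The residues are then independent of $K$.
- $dt$ is holomorphic exactly when $k>1$ and, if $m>0$, all zeros of $Q$ are simple.

A *period* is an integral of $dt$ over a loop avoiding its poles. Outside a finite set of $K$ the punctured curves form a locally trivial family, so periods continue analytically in $K$. Let $\Pi$ be their $\mathbb Q$-span, regarded as a space of functions of large positive $K$.

**Lemma 2.1.** *If uncountably many orbits have closed form, then one of the following holds.*

- *(A) $\Pi=0$.*
- *(B) $dt$ has poles, all simple, and $\Pi$ is spanned by one nonzero constant.*
- *(C) $dt$ is holomorphic and $\dim\Pi=2$.*

*Proof.* The space $\Pi$ is countable, and the continuations of a nonzero element have countably many zeros. So some closed-form orbit has a generic $K$ at which evaluation is injective on $\Pi$. On a finite cover of this $C_K$, the form $dt$ is $df$, or $df/(\nu f)$, or the pullback of a holomorphic differential from an elliptic curve. These possibilities give (A), (B) and (C). In (B) the space is spanned by $2\pi i$ times a residue. ∎

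We call an algebraic differential *exact* if it has an algebraic primitive, that is, if all its periods vanish. The next lemma is classical.

**Lemma 2.2.** *Let $\alpha,\beta,\gamma$ be rational with sum $1$. Then $x^{\alpha-1}(1+x)^{\beta-1}dx$ is exact if and only if at least one of them is a positive integer and at most one is an integer $\le0$.*

*Proof.* The Möbius maps permuting $0,-1,\infty$ permute the three numbers. If $\beta$ is a positive integer, expand binomially. A term $dx/x$ appears exactly when $\alpha$ and $\gamma$ are both integers $\le0$.

Suppose none is a positive integer. If one, say $\alpha$, is an integer, the residue $\binom{\beta-1}{-\alpha}$ is nonzero. Otherwise the Pochhammer period is a nonzero multiple of $\Gamma(\alpha)\Gamma(\beta)/\Gamma(1-\gamma)$. ∎

The substitution $x=s^N$ shows that $L^{\beta-1}ds/s$ is exact if and only if $\beta$ is admissible.

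At a pole $P\in\mathcal X$ of $U$, of order $e$, expand $y=\sum a_\beta U^\beta$ with $\beta\in\frac1e\mathbb Z$. The *exponents* at $P$ are the $\beta\ne0$ with $a_\beta\ne0$.

**Lemma 2.3.** *The following are periods.*

*(i) For each loop on the surface of $L^{1/e}$ and large $K$,*
$$\sum_\beta\beta a_\beta K^{\beta-1}\oint L^{\beta-1}\frac{ds}{s}.$$

*(ii) For each loop on $\mathcal X$ and large $K$, a function $bK^{-2}\oint U\,dy+O(K^{-3})$, where $b\ne0$.*

*(iii) For each loop on the surface of $U^{1/m}$ and small $K^{-N/m}$,*
$$\frac1m\sum_{l\ge0}(-1)^l\binom{ln/m-1}{l}K^{-lN/m}\oint U^{lN/m-1}dy .$$

*Proof.* (i) For large $K$, the relation $U^{1/e}=K^{1/e}L^{1/e}$ lifts the loop to $C_K$ near $P$. Now use (2.4).

(ii) Lift the loop to the sheet near a nonzero root of $L$. There $1/\dot y=K^{-1}(b_0+bU/K+\cdots)$, with $b=-L_{\tau\tau}/L_\tau^3$ evaluated at the root and $s=e^\tau$. At the root $L_{\tau\tau}=(m+n)L_\tau\ne0$. Also $\oint dy=0$.

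(iii) Lift the loop to a sheet near $s=0$, where $U=\xi+K^{-N/m}\xi^{n/m}$. Expand $m/\dot y=d\log\xi/dU$ by Lagrange inversion. ∎

**Lemma 2.4.** *(i) If $Q^\mu dy$ is exact, it has a primitive $FQ^\mu$ with $F\in\mathbb C(y)$. At a finite point where $Q$ has order $o$, either $F$ has a simple zero, or its order is the integer $-\mu o<1$. Either $\deg F=1$, or $\deg F=-2\mu k>1$.*

*(ii) Let $U\,dy$ be exact and $k>0$. Suppose that the only finite pole of $Q$ is $y=0$, of order $2j$; if there is no finite pole, put $j=1$. Then $Q$ has at most $\frac23(k+j)$ zeros of odd order. If equality holds, then*
$$U\propto\frac{d}{dy}\big(y^{1-j}D^{3/2}\big),$$
*where $D$ is the squarefree polynomial with these zeros.*

*(iii) Let $U\,dy$ be exact, and let $Q$ be an even polynomial that is not a square. If $k=2$, then $Q\propto y^2(y^2+a)$. If $k=3$, then $Q\propto(y^2+a)^2(y^2+4a)$.*

*Proof.* (i) The equation $F'+\mu FQ'/Q=1$ has an algebraic solution. The average of its conjugates is a rational solution. Comparing leading terms gives the orders.

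(ii) Take $\mu=1/2$. By (i), $y^{2j-2}F^2Q$ is a polynomial of degree $2k+2j$. It vanishes to order at least $3$ at each odd zero of $Q$.

(iii) By (ii) there are exactly two odd zeros, so $Q\propto(y^2+b)S^2$ with $b\neq0$ and $S$ even or odd. For $k=2$ we have $S=y$. For $k=3$ we have $S=y^2+a$, and the residue of $U\,dy$ at infinity is proportional to $b(4a-b)$. ∎

**Lemma 2.5.** *Let $P$ be a pole of $U$ of order $e$.*

*(i) Suppose that $\theta(\beta)\in\frac1M\mathbb Z$ for all exponents at $P$, where $\gcd(M,N)=1$. Then*
$$Q(a_0+\zeta z)=\zeta^2Q(a_0+z)\quad\text{whenever }\zeta^N=1. \tag{2.5}$$
*This applies if each exponent is either $1$, or admissible and less than $1$.*

*(ii) If all exponents are odd multiples of $1/e$, then (2.5) holds with $\zeta=-1$.*

*(iii) For a given $\zeta\ne1$, the centre $a_0$ in (2.5) is unique.*

*Proof.* (i) We have $y-a_0=U\,\Phi(U^{-N/M})$ for a Laurent series $\Phi$. Multiplying $U^{1/M}$ by an $N$th root of unity multiplies $U$ and $y-a_0$ by the same root $\zeta$, and every $\zeta$ arises. For the last sentence take $M=|m|n$.

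(ii) Change the sign of $U^{1/e}$.

(iii) Two centres would make the nonconstant rational function $Q$ invariant under a translation. ∎

At a finite pole, $a_0$ is the pole itself. So if the symmetry holds at every finite pole, there is at most one such pole. We shift it to $y=0$, and $Q$ becomes a Laurent polynomial.

## 3. Solutions of the dissipative equations with rational force

### 3.1. The explicit general solutions

Here we prove part (a). Finitely many values of $\kappa$ are excluded without further mention.

**Rows A and B0.** For $U=y^k$ and $\beta=1/k$ we have $t=\beta K^{\beta-1}\int L^{\beta-1}ds/s$. This is algebraic in $s$ when $\beta$ is admissible. For $U=y$ the solution is $y=Ae^{mt}+Be^{nt}$.

**Row B1.** Take $U=ay+by^k$ and $(m,n)=(1,k)$. For negative $k$ this choice only reverses time. From (2.2),
$$\frac d{dt}\frac y\xi=(k-1)\Big(\frac{ay}{\xi}-1\Big),\qquad\text{so}\qquad E:=\frac{ay}\xi-1=e^{(k-1)a(t-t_0)}. \tag{3.1}$$
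Substituting in $\kappa=\xi^k/(U-\xi)$ gives
$$y^{k-1}=\frac{aE(1+E)^{k-1}}{a^k/\kappa-b(1+E)^k}.$$

**Rows C1–C3.** Here $U=y^k+ay$ and $(k;m,n)$ is $(2;-1,2)$, $(3;-1,3)$ or $(6;-2,3)$. The variables $\xi/y$, $\psi/y$, $-y^{k-1}$ have sum $a$. Give them the weights $n$, $-m$, $N/(k-1)$, which are a permutation of $1,2,3$. Let $X_i$ be the variable of weight $i$. Then (2.2) becomes
$$\Big(\frac{\dot X_1}{X_1},\frac{\dot X_2}{X_2},\frac{\dot X_3}{X_3}\Big)=\pm(k-1)\,(2X_3-3X_2,\;3X_1-X_3,\;X_2-2X_1).$$
The product $I=X_1X_2^2X_3^3$ equals $\pm\kappa$. For $W=X_2X_3$ we get $\dot W=\pm(k-1)W(a-2X_3)$, and hence
$$\dot W^2=(k-1)^2\,(a^2W^2-4W^3-4I). \tag{3.2}$$
So $W$ is an affine function of a Weierstrass function. All the $X_i$, and therefore $y^{k-1}$, are rational in $W$ and $\dot W$.

**Row C5.** Take $(m,n)=(-1,2)$, $X=\xi/y$ and $W=y^2\xi$. Then
$$\dot W=3aW+6(b-W)X,\qquad \kappa=W^2+aWX+(b-W)X^2 .$$
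Therefore
$$\dot W^2=9\big[a^2W^2+4(b-W)(\kappa-W^2)\big],\qquad y^3=\frac{6W(b-W)}{\dot W-3aW}.$$

**Row C6.** Take $(m,n)=(-1,4)$ and $X=\xi/y$. Then $\dot X=5X(X-2y^5)$ and $\kappa=X^4(y^{10}-Xy^5+a)$. With $W=X^2$ we obtain
$$\dot W^2=100\,(W^3-4aW^2+4\kappa),\qquad y^5=\frac12\Big(\sqrt W-\frac{\dot W}{10W}\Big).$$

**Rows B2–B5 and C4.** These follow from a superposition rule. Fix $\xi(\tau)$ and $\psi(\tau)$. By (2.3), each function $z_i(U)$ solves an equation (2.1) with the same $m,n,\kappa$, in its own time $t_i=\int z_i'(U)\,d\tau$. Consequently
$$y=\sum c_iz_i(U)\quad\Longrightarrow\quad t=\sum c_it_i+\text{const}. \tag{3.3}$$
We use the following decompositions.

- For B2, put $z_\pm=y\pm\rho a/y$. Then $U=z_\pm^2+a(1\mp\rho)^2$ and $2y=z_++z_-$.
- For B3, put $z_\pm=\sqrt{y^2+a}\pm iy$. Then $U=\pm(z_\pm^2-a)/2i$ and $2iy=z_+-z_-$.
- For B4 and C4, let $y=z_1-z_2$, where $z_1,z_2$ are two roots of $z^3+az=U$. Then $(y^2+a)^2(y^2+4a)=-27U^2$.
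- For B5, let $y=z_1+z_2$, where $z_1,z_2$ are two roots of $z^4+bz=U$. Then $y^4-b^2y^{-2}=-4U$.

In rows B2–B5 each $z_i$, after a shift, solves an equation of row B1. So $t_i$ is a multiple of $\log E_i$, with $E_i$ algebraic in $s$ by (3.1). In each row the two linear coefficients have a rational ratio. For B2 they are $2\sqrt{-a}\,(1\mp\rho)$, and in the other rows they agree up to sign. By (3.3), some $e^{\nu t}$ is a product of powers of the $E_i$, and so is algebraic in $s$.

In row C4, both $z_1$ and $z_2$ solve C2 with the same cubic (3.2). By the addition theorem, $\wp(t_1-t_2)$ is algebraic in $s$.

Since $y$ is also algebraic in $s$, these solutions have closed form. This proves (a).

For part (b) we assume that uncountably many orbits have closed form, and treat the three cases of Lemma 2.1.

### 3.2. The algebraic case

Let $\Pi=0$. Consider a point where $U=u_0\ne0,\infty$, and choose a local coordinate with $U=u_0+z^e$. If the point is finite, $y-y_0\sim\text{const}\cdot z$. If it lies at infinity, $y\sim\text{const}/z$.

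Let $s_1\ne0$ be a root of $L'$; it is simple. Let $\varepsilon=KL(s_1)-u_0$ tend to $0$. Locally $C_K$ is $z^e+w^2=\varepsilon$, and $\dot y$ is $w$ times a unit. Rescaling $z$ and $w$ gives periods with leading term
$$\text{const}\cdot\varepsilon^{\pm1/e-1/2}\oint\frac{d(z^{\pm1})}{\sqrt{1-z^e}},$$
with the upper sign at a finite point. Apply Lemma 2.2 to the triple $(\pm1/e,\,1/2,\,1/2\mp1/e)$. These integrals all vanish only if $e=1$ at a finite point, or $e=2$ at infinity.

Thus $Q'/Q$ has no finite zero, so $Q'/Q=\text{const}/\prod_{i=1}^r(y-y_i)$. If $r=1$, then $U$ is a monomial after a shift, and §3.1 shows that we are in row A.

If $r\ge2$, then $Q(\infty)\ne0,\infty$ and $e=r-1$ at infinity, so $r=3$. By Lemma 2.3(ii) and (iii), both $Q^{1/2}dy$ and $Q^{-1/2}dy$ are exact. The orders $o_i$ of $Q$ at $y_i$ sum to zero. Replacing $Q$ by $1/Q$ if necessary, assume $o_1<0<o_2,o_3$. We apply Lemma 2.4(i), in which $\deg F=1$.

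For $\mu=-1/2$, the function $F$ vanishes at $y_2$ and $y_3$. It must therefore have a pole at $y_1$, so $o_1$ is even. For $\mu=1/2$, odd $o_2,o_3$ would make $F$ a linear polynomial with three zeros. So all $o_i$ are even.

The primitive of $Q^{-1/2}$ is then a rational map of degree
$$(o_2/2-1)+(o_3/2-1)+1=|o_1|/2-1.$$
But it has multiplicity $|o_1|/2+1$ at $y_1$, which is impossible.

### 3.3. The exponential case

Now $k\ge1$ and all periods are constant. By Lemma 2.3, $U\,dy$ is exact, and every exponent at a pole of $U$ is admissible or equal to $1$. No exponent exceeds $1$, so Lemma 2.5(i) applies at every pole.

**The case $m<0$.** Since $dt$ has a pole, $k=1$. As $N\ge3$, Lemma 2.5 gives $Q=y^2q(y^{-N})$, where $q$ is a polynomial of degree $d$ with $q(0)\ne0$. If $d=0$, we have row B0.

Otherwise $2j=Nd-2$, and the leading exponent $-1/j$ at the origin has $\theta=d/(Nd-2)$. Admissibility requires $n\theta\ge1$, that is, $|m|d\le2$. Lemma 2.4(ii) allows at most $Nd/3<N$ odd zeros. Each root of $q$ gives $N$ zeros of $Q$, so $q$ is a square. Hence $d=2$, $m=-1$ and $U=ay+by^{-n}$. This is row B1.

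**The case $m\ge2$.** The zeros of $Q$ have order $1$ or $2$. Lemma 2.3(iii) with $l=m+1$ shows that $Q^\mu dy$ is exact, where $2\mu=N+N/m-1$ is positive and not an integer. By Lemma 2.4(i), $F$ is a linear polynomial vanishing at every finite zero and pole of $Q$. So $Q$ is a monomial, and $k\ge1$ forces row B0.

**The case $m=1$.** The admissible exponents below $1$ are the non-integers of the form $1-l(n-1)/n$, with $l$ a positive integer. In particular there are no negative integer exponents. Equivalently,
$$\operatorname{Res}_P\,U^i\,dy=0\qquad\text{for all }i\ge1\text{ and all poles }P\text{ of }U. \tag{3.4}$$

If $k=1$, all exponents at infinity are integers, so $U$ is linear. Otherwise the leading exponent $1/k$ must have $l=1$, so $k=n$.

A finite pole of $Q$ of order $2j$ has leading exponent $-1/j$. This is not an integer, so it lies in $(-1,0)$. That requires $l=2$ with $n\ge3$, or $l=3$ with $n=2$. Since $2j$ is an integer,
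$$(n,j)\in\{(2,2),\ (3,3),\ (4,2),\ (6,3/2)\}.$$
By Lemma 2.5, after a shift $Q$ satisfies (2.5) with $a_0=0$. For $n=2$ it is even, by part (ii) of that lemma.

*Suppose there is no finite pole.* For $n\ge4$ we have $Q=y^2q(y^{n-1})$ with $q$ quadratic. Also $q(0)\ne0$, because zeros of $Q$ have order $\le2$. If $q$ were not a square, $Q$ would have $2(n-1)>\frac23(n+1)$ simple zeros, contrary to Lemma 2.4(ii). So we have row B1. For $n=2,3$, a square $Q$ gives B1, and Lemma 2.4(iii) otherwise gives B3 or B4.

*Suppose there is a finite pole.* Then $Q=y^{-2j}q(x)$, with the following data.

| $n$ | $2$ | $3$ | $4$ | $6$ |
|---|---|---|---|---|
| $x$ | $y^2$ | $y^2$ | $y^3$ | $y^5$ |
| $\deg q$ | $4$ | $6$ | $4$ | $3$ |

The number of simple roots of $q$ has the parity of $\deg q$. By Lemma 2.4(ii) it is at most $\frac13\deg q$. This leaves five possibilities.

1. *$n=2$ and $q$ is a square.* Then $U=(y^2-r_1^2)(y^2-r_2^2)/y^2$, with simple zeros. The residues $1/U'(r_1)$ and $1/U'(r_2)$ of $dt$ have ratio $-r_1/r_2$. This must be rational, which gives row B2.

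2. *$n=4$ and $q$ is a square.* Then $U=y^4+by+ay^{-2}$ with $a\neq0$. Condition (3.4) with $i=2$ gives $b=0$, which is row B5.

3. *$n=3$ and $q$ is a square.* Then $U=y^3+b_1y+b_2y^{-1}+ay^{-3}$ with $a\neq0$. Condition (3.4) with $i=1,3$ gives $b_2=b_1=0$. The residues of $dt$ at the zeros $y_i$ of $U$ are then $1/(6y_i^2)$. Their ratios include a primitive cube root of unity, contradicting $\dim\Pi=1$.

4. *$n=3$ and $q$ has two simple roots.* Equality holds in Lemma 2.4(ii). After scaling, $D=x^2+ax+1$ and $U\propto\sqrt D\,(4x^2+ax-2)/y^3$. Hence
$$U^3dy\propto(x^2+ax+1)^{3/2}(4x^2+ax-2)^3x^{-5}dx .$$
Up to sign, the residues of this form at $x=0$ and $x=\infty$ are $\frac{27}{16}(a^4+24a^2+16)$ and $\frac{27}2a(a^2+4)$. They have no common zero, contrary to (3.4).

5. *$n=6$ and $q$ has one simple root.* Equality holds again, and after scaling $Q\propto y^{-3}(x+1)(14x-1)^2$. The residue of $y^{-6}(x+1)^2(14x-1)^4dy$ at the origin is $-54$, contrary to (3.4).

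### 3.4. The elliptic case

Now $k>1$ and $\dim\Pi=2$. We use the fact that a nonzero holomorphic differential has two periods that are independent over $\mathbb R$.

Suppose first that $m>0$. All zeros of $Q$ are simple, so $dy/U$ is holomorphic on $\mathcal X$. By Lemma 2.3(iii), $\Pi$ has a basis whose limits as $K\to\infty$ are independent over $\mathbb R$. Every period tending to zero therefore vanishes identically, and Lemma 2.3(ii) shows that $U\,dy$ is exact. By Lemma 2.4(i), a linear polynomial vanishes at all zeros of $Q$. There are at least three of these, a contradiction.

So $m<0$ and $N\ge3$. For $\beta=1/k$ the numbers $\alpha,\beta,\gamma$ are positive, so $L^{\beta-1}ds/s$ is holomorphic. Lemma 2.3(i) at infinity gives a basis of $\Pi$ on which the map
$$T\longmapsto\lim_{K\to+\infty}K^{1-1/k}\,T(K)$$
takes values independent over $\mathbb R$. This map is therefore an isomorphism of $\Pi$ onto a two-dimensional $\mathbb Q$-subspace $\Pi_0\subset\mathbb C$. Every period that is $o(K^{1/k-1})$ thus vanishes identically. By Lemma 2.3, **$U\,dy$ is exact, and all exponents at finite poles are admissible.**

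The pair $(C_K,dt)$ depends only on $K^N$. So continuation from $K$ to $e^{2\pi i/N}K$ along a large arc is a $\mathbb Q$-linear automorphism of $\Pi$. It multiplies $K^{\beta-1}$ by $e^{-2\pi i\theta(\beta)}$.

Put $\theta_0=\theta(1/k)$, so that $0<\theta_0<1/3$. The space $\Pi_0$ is stable under multiplication by $e^{2\pi i\theta_0}$. This root of unity is therefore quadratic, so $\theta_0$ is $1/4$ or $1/6$. Since $1/k=1-N\theta_0>0$, five cases remain:

| $(m,n)$ | $(-1,2)$ | $(-1,2)$ | $(-1,3)$ | $(-2,3)$ | $(-1,4)$ |
|---|---|---|---|---|---|
| $k$ | $2$ | $4$ | $3$ | $6$ | $6$ |
| $\theta_0$ | $1/6$ | $1/4$ | $1/6$ | $1/6$ | $1/6$ |

The automorphism has eigenvalues $e^{\pm2\pi i\theta_0}$. Applying its minimal polynomial to the series in Lemma 2.3(i), we find that
$$\text{each exponent }\beta\text{ at infinity is admissible or has }\theta(\beta)\equiv\pm\theta_0\pmod 1. \tag{3.5}$$

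If $Q$ is not a square, $\mathcal X$ has two points over $y=\infty$. Their leading periods differ by the factor $e^{i\pi/k}$. As $\Pi_0$ is a line over $\mathbb Q(e^{2\pi i\theta_0})$, this factor lies in that field. This happens only for $k=3$. So **$U$ is rational unless $k=3$.**

By Lemma 2.5 there is at most one finite pole, and it is a centre of the symmetry (2.5). This excludes a finite pole when $k=2$, since (2.5) requires $2k\equiv2\pmod N$.

In the other cases, let $2j$ be the order of the pole. Admissibility of $-1/j$ says that $n(1+1/j)/N$ or $|m|(1+1/j)/N$ is an integer. Here $j$ is an integer unless $k=3$, and $2j$ is always an integer. This gives $j=2$ for $k=4$, $j=3$ for $k=3$, and $j=4$ for $(m,n)=(-1,4)$. There is no solution for $(m,n)=(-2,3)$.

We now finish each case.

- *$k=2$.* The function $U$ is a quadratic polynomial, which is row C1.

- *$k=4$.* By (3.5), $\theta(\beta)\in\frac14\mathbb Z$ at infinity. Lemma 2.5 gives $U=y^4+ay+by^{-2}$, which is row C5.

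- *$k=6$.* Now $\theta(\beta)\in\frac1{12}\mathbb Z$, so $U=y^6+ay+by^{-4}$. For $(m,n)=(-2,3)$ we have $b=0$, which is row C3. For $(m,n)=(-1,4)$, a nonzero $a$ produces the exponent $-2/3$ at infinity. It has $\theta=1/3$ and violates (3.5). So $a=0$, which is row C6.

- *$k=3$, with no finite pole.* Here $\theta(\beta)\in\frac16\mathbb Z$, so all exponents at infinity are odd multiples of $1/3$. Thus $Q$ is even after a shift. If it is a square we get row C2. Otherwise Lemma 2.4(iii) gives row C4.

- *$k=3$, with a finite pole.* Then $Q=y^{-6}q(y^4)$ with $q$ cubic. By Lemma 2.4(ii), $q$ has exactly one root of odd order, and equality holds. After scaling, $U\propto\sqrt{y^4+1}\,(2y^4-1)/y^3$. The residue of $U^5dy$ at infinity is proportional to the coefficient of $w^4$ in $(1+w)^{5/2}(2-w)^5$, which is $135/4$. So $-5$ is an exponent. It has $\theta=3/2$ and violates (3.5).

This proves the first assertion of (b).

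For the second we use a result of Kumbhakar, Roy and Srinivasan [12, Corollary 6.4]. It states that a differential subfield of transcendence degree one in an iterated strongly normal extension of $\mathbb C$ contains a nonconstant $f$ with $\dot f=1$, or $\dot f=\nu f$, or satisfying a Weierstrass equation. For resonant $p$ and rational $Q$, every orbit has transcendence degree one. So an orbit lying in such an extension has closed form, and (b) follows.

### 3.5. The Ermakov–Painlevé II and generalized Milne–Pinney equations

If $(k_1,k_2)\ne(0,0)$ in (1.3), then $Q$ has a finite pole of order $1$ or $2$. In the table this happens only in row A, with $k=-1/2$ or $k=-1$.

For $k=-1$, admissibility would require $\alpha=\gamma=1$, that is, $m=-n$. This is excluded. For $k=-1/2$ it requires $(\alpha,\gamma)=(1,2)$, that is, $p=-2$.

The force (1.2) is a special case of (1.3), so we need $\eta=0$. Then
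$$Q\propto c+p\big(\lambda y^2+\tfrac12\epsilon y^4\big).$$
For $\epsilon\ne0$ this is an even quartic. Such a $Q$ occurs only in rows B1, B3 and C1, and in row A with $k=2$. It is a square exactly when $2\epsilon c=p\lambda^2$, and row B3 means $c=0$. Finally, $1/2$ is admissible exactly when $(m,n)=(2l-1,2l)$. This proves (c) and completes the proof of Proposition 1.1. ∎

The parametric Weierstrass formula of [3] also cannot extend to the general orbit. For $p=-2$, the map $C_K\to\mathcal X$ has degree three, and the Riemann–Hurwitz formula gives
$$2\,\mathrm{genus}(C_K)-2=6\big(\mathrm{genus}(\mathcal X)-1\big)+3\deg U+\#\{\text{poles of }U\text{ of odd order}\}.$$
For (1.3) with $R=0$ and generic coefficients, $\mathcal X$ has genus one and $U$ has four simple poles. The general orbit therefore has genus $9$, so $y$ and $\dot y$ cannot both be elliptic functions of any parameter.

On the other hand, the family (1.3) contains fully solvable equations with irrational damping. For example, row C4 with $a=1$ is
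$$\ddot y-\frac{6y(y^2+3)}{\sqrt{y^2+4}}\,\dot y-9y(y^2+1)(y^2+3)=0 .$$
It has $R=2$, and its general solution is algebraic over a Weierstrass function of $t$.

## 4. Conclusion

We have found all Chiellini-damped equations with rational force that have a closed-form general solution, and have solved each of them. For every other equation, closed form is confined to countably many orbits. This includes all generalized Milne–Pinney equations with a nonzero inverse cubic term, so the elementary solutions of [3] with $\eta\neq0$ are exceptional orbits.

We have not described the exceptional orbits individually. The exclusion of Liouvillian general solutions is proved only for resonant $p$ and rational $\int h\,dy$, which covers the setting of [2, 3].
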